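\documentclass[reqno,12pt]{amsart}
\usepackage{enumerate,amssymb,fullpage}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\q{\mathfrak q}
\newcommand\bb{\mathfrak b}
\newcommand\ee{\mathfrak e}
\newcounter{ABC}
\renewcommand\theABC{\Alph{ABC}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}[ABC]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Flatness of formally flat distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article deals with the smooth integrability problem for bracket generating distributions. If such a distribution agrees at each point, to infinite order, with the standard distribution of a stratified group, are the two locally equivalent? We prove that they are if the rank is at most three, with no restriction on the dimension, the step, or the size of the symmetry algebra. The same holds in dimension at most six. Both bounds are sharp. In rank four and dimension seven there are formally flat distributions without any local symmetry.
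\end{abstract}

\maketitle

\section{Introduction and main results}

The method of equivalence attaches invariants to a geometric structure. If they all vanish, the structure agrees with its flat model to infinite order at each point. To obtain an actual chart one still has to solve an overdetermined system of differential equations. This is known to be possible in three general situations:
\begin{enumerate}[(1)]
\item The structure is real analytic, so that the Cartan--K\"ahler theorem or its weighted version applies \cite{M93,HM}.
\item The structure is of finite type, so that the Frobenius theorem applies \cite{T70}.
\item The model is translation invariant. This is the integrability theorem of Buttin--Molino, Pollack, and Goldschmidt--Spencer \cite{BM74,P74,GS,G78}.
\end{enumerate}
A non-integrable distribution is never translation invariant, and its symmetry algebra is often infinite dimensional. Accordingly, the equivalence theorem of Hong and Morimoto \cite{HM} for filtered manifolds assumes analyticity in infinite type. Our aim is to determine the ranks and the dimensions in which this assumption can be dropped for flat distributions.

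\subsection{Formal flatness}

Let $\m=\m_1\oplus\cdots\oplus\m_s$ be a real graded nilpotent Lie algebra generated by $\m_1$. Let $G$ be the corresponding simply connected group, and $D_G$ the left invariant distribution defined by $\m_1$. Consider a smooth distribution $D$ on a manifold $M$. A \emph{formal equivalence} at $m\in M$ is the infinite jet of a local diffeomorphism $\Phi$ from $M$ to $G$ such that $\Phi^*D_G$ and $D$ agree to infinite order at $m$. We call $D$ \emph{formally flat} if, for some $\m$, a formal equivalence exists at every point. We call $D$ \emph{flat} if it is locally diffeomorphic to $D_G$.

\subsection{A Darboux theorem}

Our main result is the following.

\begin{thm}\label{A}
A smooth formally flat distribution is flat if its rank is at most three, or if the underlying manifold has dimension at most six.
\end{thm}

In rank two this amounts to Tanaka's theory and the Goursat normal form, and the remaining cases in dimension six reduce to classical normal forms. The substance of Theorem~\ref{A} lies in rank three. There, every non-abelian symbol of rank two has infinitely many extensions of infinite type, and the extensions need not split. We show that, apart from the jet spaces $J^{d-1}(\R,\R^2)$, the model fibers invariantly over a group with two generators. A chart on the base is constructed so that it can be lifted formally at each point. Lifting it smoothly then turns out to be a first order linear problem for a single real function.

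\subsection{Sharpness}

Neither bound in Theorem~\ref{A} can be improved.

\begin{thm}\label{B}
For all $r\geq4$ and $c\geq3$ there is a smooth formally flat distribution of rank $r$ on $\R^{r+c}$ which is not flat on any non-empty open set.
\end{thm}

Thus formal flatness implies flatness for all distributions of rank $r$ if and only if $r\leq3$, and for all distributions in dimension $n$ if and only if $n\leq6$. In the first bad case the symmetry of the model may be lost entirely.

\begin{thm}\label{C}
There is a smooth formally flat distribution $D$ of rank four and step two on $\R^7$ such that every diffeomorphism between open subsets of $\R^7$ which preserves $D$ is the identity. Moreover, $D$ is not real analytic in any chart, and no local frame of $D$ generates a finite dimensional Lie algebra.
\end{thm}

In particular, the existence of a nilpotent frame in the sense of \cite{HLS84} cannot be decided from the formal equivalence classes of a smooth distribution at its points.

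\subsection{Related work and outlook}

Guillemin and Sternberg \cite{GS67} were the first to turn Lewy's equation \cite{L57} into a counterexample to an integrability problem, for a $G$-structure with a non-flat model. Further examples are due to Conn \cite{C77}. Theorem~\ref{B} uses their idea, with the equation encoded in a bare distribution. Theorem~\ref{C} uses the perturbation method of Nirenberg \cite{N74} and Jacobowitz--Treves \cite{JT82}. For Albert and Molino's notion of integrability with respect to a non-abelian Lie algebra we refer to \cite{AC}.

Corank one is covered by the Pfaff--Darboux theorem. The only pairs of rank and corank which we leave undecided are those of corank two and rank at least five.

\subsection{Organization of the paper}

Section~\ref{S:lift} develops tools for constructing a flat chart in stages. Theorem~\ref{A} is proved in Section~\ref{S:pos}, and Theorems~\ref{B} and~\ref{C} in Section~\ref{S:neg}.

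\section{Liftable maps}\label{S:lift}

In this section $D$ is formally flat with model $G$, and we work near a point $m_0\in M$. We construct maps to quotients of $G$ which extend, formally, to flat charts at every point.

A subbundle obtained from $D$ by brackets and linear algebra is carried to its counterpart on $G$ by every formal equivalence, to infinite order. Hence it has the same rank, and it is involutive if its counterpart is. We use this without further comment. An example is the span $D^j$ of the brackets of length at most $j$.

\subsection{Symmetries of the model}

We identify $W\in\m$ with a left invariant vector field, and an arbitrary vector field with a function $\xi\colon G\to\m$. The Lie derivative along $W$ then becomes
$$
\nabla_W\xi=W\xi+[W,\xi],\qquad \nabla_{[W,W']}=[\nabla_W,\nabla_{W'}],
$$
where $[W,\xi]$ is the pointwise bracket in $\m$. Let $\g$ be the Lie algebra of polynomial vector fields preserving $D_G$. It is graded by the dilations and contains the right invariant fields. Its completion $\hat\g$ consists of all formal symmetries at the unit $e$. Every $\xi\in\g$ preserves $D_G^j$, that is,
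\begin{equation}\label{E:filt}
\nabla_W\xi\in\m_{\leq j}\qquad\text{for all }W\in\m_j.
\end{equation}

We need two criteria for finite dimensionality.
\begin{enumerate}[(F1)]
\item If $\dim\g=\infty$, then there is $0\neq E\in\m_1\otimes\C$ such that $\ad_E$ has rank at most one, see \cite{DR10}.
\item Let $\bb$ be a graded subalgebra of $\g$ containing the right invariant fields. If no non-zero element of degree zero in $\bb$, regarded as a derivation of $\m$, vanishes on $\m_{\geq2}$, then $\dim\bb<\infty$, see \cite[\S11]{T70}.
\end{enumerate}

\subsection{Formal frames}

\begin{lemma}\label{L:frames}
Near $m_0$ there are formal equivalences $\Phi_m\colon(M,m)\to(G,e)$ depending smoothly on $m$.
\end{lemma}

\begin{proof}
We may assume that $M$ is a ball. The $l$-jets of $D$ at its points lie in one orbit of the group of $(l+1)$-jets of diffeomorphisms. Hence the jets carrying $D$ to $D_G$ up to order $l$ form a smooth principal bundle over $M$, with an algebraic structure group $A_l$. For fixed $j$, the images of the $A_l$ in the group of $j$-jets are decreasing Lie groups with finitely many components, so they stabilize. The corresponding stable images $P_j$ of the bundles are smooth principal bundles, and each $P_{j+1}\to P_j$ is a surjective morphism. Choose compatible sections.
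\end{proof}

By Borel's lemma we may represent $\Phi_m(y)$ by a smooth function of $(m,y)$, unique up to terms vanishing to infinite order on the diagonal. For $v\in T_mM$, differentiation in $m$ defines a formal vector field $\omega(v)$ at $e$ by
\begin{equation}\label{E:omega}
\partial_v\Phi_m=\omega(v)\circ\Phi_m.
\end{equation}
This is the usual form of Gelfand's formal geometry. Equality of mixed derivatives gives $d\omega+\frac12[\omega,\omega]=0$. Differentiating $\Phi_m^*D_G=D$ shows that $\omega$ takes values in $\hat\g$.

In this language, the integrability theorem for transitive Lie pseudogroups containing the translations reads as follows, see \cite{GS,G78} and also \cite{BM74,P74}.

\begin{theorem}[Goldschmidt--Spencer]\label{T:GS}
Let $\mathfrak c$ be a closed Lie algebra of formal vector fields at $0\in\R^n$ containing the constant fields. Let $C$ be the connected group of formal diffeomorphisms corresponding to its isotropy algebra at $0$. Suppose $\Phi_m\colon(M,m)\to(\R^n,0)$ is a smooth family of formal charts whose form \eqref{E:omega} takes values in $\mathfrak c$. Then there is a chart $\Pi$ centered at $m_0$ such that
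$$
j^\infty_m\bigl(\Pi-\Pi(m)\bigr)=c_m\circ\Phi_m,\qquad c_m\in C.
$$
\end{theorem}

Composing $\Pi$ with an element of the pseudogroup, we may assume that $c_{m_0}$ is the identity to any prescribed finite order.

\subsection{Invariant fibrations}

Let $\h\subseteq\m$ be a graded subalgebra, and consider $\pr\colon G\to N:=G/\exp\h$ with base point $o=\pr(e)$. We call $\pr$ \emph{invariant} if $\nabla_W\xi\in\h$ for all $W\in\h$ and $\xi\in\g$. Then $\g$ projects onto a graded Lie algebra $\bb$ of polynomial vector fields on $N$.

\begin{definition}[Liftable maps]
A smooth map $\pi\colon M\to N$ is \emph{liftable} if for every $m$ there is a formal equivalence $\Phi$ at $m$ with $j^\infty_m\pi=\pr\circ\Phi$.
\end{definition}

Note that a liftable map to $G$ is a flat chart.

\begin{proposition}\label{P:base}
Suppose $\pr$ is invariant, and one of the following holds:
\begin{enumerate}[(a)]
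\item $\dim\bb<\infty$.
\item $N=\R^n$, and $\bb$ contains the constant vector fields.
\item $N=J^1(\R,\R)$, the preimage of the contact distribution is $D_G^{s-1}$, and $\bb$ consists of all polynomial contact fields.
\end{enumerate}
Then there is a liftable map to $N$ near $m_0$.
\end{proposition}

\begin{proof}
Put $\psi_m=\pr\circ\Phi_m$. Then $\partial_v\psi_m=\bar\omega(v)\circ\psi_m$, where the projection $\bar\omega$ of $\omega$ takes values in the completion $\hat\bb$.

Assume (a). By the Maurer--Cartan equation and the Frobenius theorem there are local diffeomorphisms $F_m$ of $N$ with $F_{m_0}=\id$ and $\partial_vF_m=\bar\omega(v)\circ F_m$. The $m$-derivative of $F_m^{-1}(\psi_m(y))$ vanishes to infinite order on the diagonal. Therefore $\pi(m):=F_m^{-1}(o)$ satisfies $j^\infty_m\pi=F_m^{-1}\circ\psi_m$. Now $F_m$ is the flow of a small time dependent field in $\bb$. Using a linear section of $\g\to\bb$, we lift it to a local symmetry of $D_G$. Hence $\pi$ is liftable.

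For the other cases let $B$ be the connected isotropy group of $\hat\bb$ at $o$, and fix a large $l$. Suppose $b\in B$ has its $l$-jet close to the identity. Then $b$ is the product of the flow of a small element of a fixed finite dimensional subspace of $\bb$ and the exponential of an element of $\hat\bb$ with components of positive degree only. The first factor lifts to a local symmetry of $D_G$, and the second to a formal symmetry at $e$. Consequently, it suffices to find $\pi$ such that
\begin{equation}\label{E:goal}
j^\infty_m\pi=\tau_m\circ b_m\circ\psi_m,
\end{equation}
where $b_m\in B$ has its $l$-jet close to the identity, and $\tau_m$ is the flow of a small element of a fixed finite dimensional subspace of $\bb$.

Assume (b). Choose coordinates $G=N\times\R^{n'}$, and let $\mathfrak c$ consist of all formal vector fields which project into $\hat\bb$. Theorem~\ref{T:GS} applies, and the $N$-component of $\Pi$ satisfies \eqref{E:goal} with translations $\tau_m$.

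Assume (c). Then $D^{s-1}=\ker\theta$ with $\theta\wedge d\theta\neq0$ and $\theta\wedge(d\theta)^2=0$. The Pfaff--Darboux theorem provides a submersion $\pi$ to $N$ which pulls the contact distribution back to $D^{s-1}$. The fibers of both $\pi$ and $\psi_m$ are the Cauchy characteristics of $D^{s-1}$. Hence $j^\infty_m\pi=c_m\circ\psi_m$ for a formal contact transformation $c_m$. After composing $\pi$ with a contact transformation, $c_{m_0}$ is the identity to order $l$. This gives \eqref{E:goal}, with $\tau_m$ the action of an element of $G$.
\end{proof}

\begin{remark}[Prolongation]\label{R:prol}
Let $x,v$ be functions on $N$ such that $dx$ vanishes nowhere on $D_G$, and $dv=v'dx$ on $D_G$. If $\pi$ is liftable, then $d(v\circ\pi)=v_M'\,d(x\circ\pi)$ on $D$ for a unique smooth function $v_M'$. Every formal lift of $\pi$ pulls $v'$ back to $v_M'$. In this way a liftable map to a jet space extends to a liftable map to each higher jet space occurring as a quotient of $G$.
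\end{remark}

\subsection{A linear equation}

\begin{lemma}\label{L:lin}
Let $W_\alpha$ be real vector fields whose iterated brackets span a subbundle $F\subseteq TM$, and let $b_\alpha$ be smooth functions. Suppose the system $W_\alpha u=b_\alpha$ has a formal solution at every point. Then each formal solution at $m_0$ is the Taylor series of a smooth solution.
\end{lemma}

\begin{proof}
Adjoin the equations $[W_\alpha,W_\beta]u=W_\alpha b_\beta-W_\beta b_\alpha$ and iterate. Formal solutions satisfy all these equations. Hence their right hand sides define a smooth section of $F^*$ which is closed along the leaves of $F$. The Poincar\'e lemma with parameters gives a smooth solution. Any formal solution differs from its Taylor series by a series in the transverse coordinates, and Borel's lemma completes the proof.
\end{proof}

\section{Flatness in low rank and low dimension}\label{S:pos}

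We now prove Theorem~\ref{A}. After some reductions we describe the symbols of rank three and infinite type, show that liftable maps to a certain quotient can be lifted smoothly, and construct such maps.

\subsection{Reductions}

If the center of $\m$ meets $\m_1$ non-trivially, then $\m=\m'\oplus\R^j$. Locally, $D$ is the preimage of a distribution on the leaf space of its Cauchy characteristics, and the latter is formally flat with symbol $\m'$. We may thus assume that $\m_1$ contains no non-zero central element.

If $\dim\g<\infty$, apply Proposition~\ref{P:base}(a) with $N=G$. Otherwise, let $E$ be as in (F1). Since $[E,\m_1]\neq0$, we have $[E,\m_{\geq2}]=0$.

Suppose the rank is two. Taking a real or imaginary part, we find a real $E\neq0$ with $[E,\m_{\geq2}]=0$. Let $X$ complete it to a basis of $\m_1$. Then $E$ is central in the ideal $\R E\oplus\m_{\geq2}$, hence so are all $\ad_X^jE$. Together with $X$ these elements span $\m$. Thus $G$ is a jet space $J^{d-1}(\R,\R)$, whose symmetries are the prolonged contact fields. Proposition~\ref{P:base}(c) and Remark~\ref{R:prol} yield a flat chart.

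\subsection{Symbols of rank three}

Suppose the rank is three. If $\dim\m_2=1$, then $\m_1$ contains a central element. If $\dim\m_2=3$, then no $E$ as above exists. Hence $\dim\m_2=2$, and the kernel of $\Lambda^2\m_1\to\m_2$ is $\Lambda^2V$ for a plane $V$. Elements outside $V\otimes\C$ have rank at least two. So there is a real $0\neq E\in V$ with $[E,\m_{\geq2}]=0$. Choose a basis $X,Y,E$ of $\m_1$ with $Y\in V$, and put
$$
\n=V\oplus\m_{\geq2},\qquad e_j=\ad_X^{j-1}E,\qquad y_j=\ad_X^{j-1}Y.
$$
The ideal $\n$ is generated as a Lie algebra by the $y_j$ and $e_j$, and the $e_j$ are central in $\n$. Let $e_1,\dots,e_k$ be the non-zero ones, $k\geq2$. They span an ideal $\ee$ of $\m$. Put $\q=\m/\ee$ and $Q=G/\exp\ee$, and let $x\colon Q\to\R$ be the homomorphism with $dx(X)=1$ and $dx(Y)=0$.

\begin{lemma}[Smooth lifting]\label{L:lift}
Every liftable map $\pi\colon M\to Q$ lifts locally to a flat chart.
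\end{lemma}

\begin{proof}
Write the elements of $G$ as $\sigma(q)\exp(\sum u_je_j)$, where $\sigma\colon Q\to G$ is a section. The Maurer--Cartan form shows that $D_G$ is defined by the equations of $D_Q$ and
\begin{equation}\label{E:u}
du_j+u_{j-1}dx+\beta_j=0,\qquad 2\leq j\leq k,
\end{equation}
for certain $1$-forms $\beta_j$ on $Q$. We pull $x$ and $\beta_j$ back by $\pi$, and look for functions $u_j$ on $M$ satisfying \eqref{E:u} on $D$.

Since $\pi$ is liftable, it maps $D$ onto $D_Q$. Choose a section $\tilde X$ of $D$ lying over $X$, and a frame $W_1,W_2$ of $D\cap\ker dx$. Evaluated on $\tilde X$, the equations \eqref{E:u} express $u_1,\dots,u_{k-1}$ in terms of $u=u_k$. The remaining equations prescribe $W_\alpha\tilde X^iu$ for $0\leq i\leq k-2$. In view of
$$
W_\alpha\tilde X^i=\sum_{n=0}^i\binom in\tilde X^{i-n}\,(-\ad_{\tilde X})^nW_\alpha,
$$
they are equivalent, for smooth as well as formal solutions, to a system
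\begin{equation}\label{E:first}
(\ad_{\tilde X}^iW_\alpha)u=b_{i,\alpha},\qquad 0\leq i\leq k-2.
\end{equation}
The formal lifts of $\pi$ provide formal solutions at every point. Such a lift carries $\tilde X$ to $X+\lambda E$ for some formal function $\lambda$, and $W_1,W_2$ to a frame of $V$. As $E$ is central in $\n$, it carries the fields in \eqref{E:first} to generators of the left invariant bundle spanned by the $y_j,e_j$ with $j<k$. Their iterated brackets therefore have constant rank.

By Lemma~\ref{L:lin} there is a smooth solution whose jet at $m_0$ is that of a formal lift. Then $(\pi,u_1,\dots,u_k)$ is a local diffeomorphism taking $D$ to $D_G$.
\end{proof}

It remains to find a liftable map to $Q$. We distinguish three cases.

\subsection{The quotient $\n/\ee$ is not abelian}

Here $Y$ is not central in $\n/\ee$, for otherwise all $y_j$ would be. Hence $\R E$ is the set of elements of $V$ commuting with $\m_{\geq2}$. Every $\xi\in\g$ therefore preserves the subbundles defined by $V$ and $\R E$.

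Let $\bar\xi\colon G\to\q$ be the reduction of $\xi$. Then $e_1\bar\xi=0$. Suppose $e_j\bar\xi=0$, and put
$$
h=e_{j+1}\bar\xi=[\nabla_X,\nabla_{e_j}]\bar\xi=-e_j\nabla_X\bar\xi.
$$
By \eqref{E:filt}, $h$ takes values in $\q_1$. For $W\in\n\cap\m_i$, the function $\nabla_Wh=e_{j+1}\nabla_W\bar\xi$ takes values in $\q_{\leq i}$. Its component of weight $i+1$ gives $[W,h]=0$. Taking $W=Y$ shows that $h$ is a multiple of $Y$, and then $h=0$ because $Y$ is not central. By induction, $G\to Q$ is invariant.

The projected algebra $\bb$ preserves the line field $\R Y$. Let $A$ be a graded derivation of $\q$ which preserves $\R Y$ and vanishes on $\q_{\geq2}$. Choose $W\in\q_{\geq2}$ with $[Y,W]\neq0$. Applying $A$ to $[Y,W]$, $[X,Y]$ and $[X,W]$ in turn gives $A=0$. By (F2), $\dim\bb<\infty$, and Proposition~\ref{P:base}(a) provides the required map.

\subsection{The ideal $\n$ is abelian}

We first record formulas which hold whenever $\n/\ee$ is abelian. Let $d\geq2$ be its dimension, so that $Q=J^{d-1}(\R,\R)$. Adding a multiple of $E$ to $Y$, we achieve $y_{d+1}=0$. Define $\gamma_j$, $0<j<k$, by
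$$
[y_j,y_{k-j}]=\gamma_je_k,\qquad\text{so that}\quad\gamma_{k-j}=-\gamma_j.
$$
For $\xi=aX+\sum f_jy_j+\sum g_je_j\in\g$ put $f=f_d$ and $g=g_k$. Writing $\Delta=-X$, we obtain from \eqref{E:filt}
\begin{align}
f_j&=\Delta^{d-j}f,\label{E:1}\\
y_{d-1}f&=a,\qquad y_jf=0\quad(j<d-1),\qquad e_jf=0\quad(j<d),\label{E:2}\\
e_{k-1}g&=a,\qquad e_jg=0\quad(j<k-1),\qquad y_jg=-\gamma_jf_{k-j}\quad(j<k).\label{E:3}
\end{align}
We will also use $e_j\Delta=\Delta e_j+e_{j+1}$ and $y_j\Delta=\Delta y_j+y_{j+1}$.

Now let $\n$ be abelian. Interchanging $Y$ and $E$ if necessary, assume $k\leq d$. Then $G$ is the space of jets of two functions of $x$, of orders $d-1$ and $k-1$.

If $k<d$, every contact field of the first function prolongs to $G$, acting trivially on the value of the second. Indeed, the prolongation involves derivatives of the first function of order at most $d-1$. So Proposition~\ref{P:base}(c) applies.

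If $k=d$, let $\h$ be spanned by the $y_j,e_j$ with $j<k$. By \eqref{E:2} and \eqref{E:3}, $\h$ annihilates $a$. Together with \eqref{E:filt}, this shows that $G\to G/\exp\h=\R^3$ is invariant, and Proposition~\ref{P:base}(b) applies.

In both cases Remark~\ref{R:prol} gives a liftable map to $Q$.

\subsection{The quotient $\n/\ee$ is abelian but $\n$ is not}

In this case $[\n,\n]$ is a non-zero graded $\ad_X$-invariant subspace of $\ee$. It thus contains $e_k$, and some $\gamma_j$ is non-zero. Let $i_0$ be the least such index. Then $i_0<k-i_0\leq d$, and in particular $k\geq3$.

\begin{lemma}\label{L:inv}
The fibration $G\to Q$ is invariant.
\end{lemma}

\begin{proof}
By \eqref{E:1} and \eqref{E:2} it suffices to show that $\ee$ annihilates $f$. Suppose not, and let $n$ be minimal with $e_nf\not\equiv0$. Then $d\leq n\leq k$. Commuting $e_l$ past the powers of $\Delta$ in \eqref{E:1} gives
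$$
e_lf_{i_0}=e_nf,\qquad l:=n-d+i_0\leq k-1.
$$
On the other hand, $\gamma_{i_0}e_lf_{i_0}=y_{k-i_0}e_lg$ by \eqref{E:3}, and this vanishes if $l<k-1$. Hence $l=k-1$, which forces $n=k$, $i_0=d-1$ and $k=2d-1$.

Rescale $E$ so that $\gamma_{d-1}=1$, and put $P=y_{d-1}$, $S=y_d$, $R=e_{k-1}$, $T=e_k$. Then $[P,S]=T=[X,R]$ and $[X,P]=S$. Moreover,
$$
Pg=-f,\qquad Sg=-Xf,\qquad Pf=a=Rg,\qquad Rf=0.
$$
Applying $R$ to the first two equations gives $Pa=0$ and $Sa=Tf$. Next apply $P^2$ to the second equation, using $P^2S=SP^2+2TP$ and $P^2X=XP^2-2SP-T$. This gives $-Sa-2Tf=2Sa+Tf$, that is, $Sa=-Tf$. Hence $Tf=0$, a contradiction.
\end{proof}

Thus $\g$ projects to symmetries of $J^{d-1}(\R,\R)$. These are prolonged contact fields, and $f$ is the generating function. Such a field comes from a vector field on $J^0(\R,\R)=\R^2$ precisely if $y_{d-1}a=0$.

\begin{lemma}\label{L:dich}
Either $y_{d-1}a=0$ for all $\xi\in\g$, or $k=3$, $d\geq5$, and every polynomial contact field lifts to $\g$.
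\end{lemma}

\begin{proof}
Suppose $y_{d-1}a\not\equiv0$. For $j<k$ we have $y_ja=e_{k-1}y_jg=0$ by \eqref{E:3} and Lemma~\ref{L:inv}. Hence $k\leq d-1$. The $y_j$ commute on functions on $Q$. So \eqref{E:2} shows that $y_j$ annihilates $a$ and $y_df$ for $j\leq d-2$. For $j\leq i\leq d-1$, equations \eqref{E:1} and \eqref{E:2} give
\begin{equation}\label{E:yf}
y_if_j=\binom{d-j}{d-i}\Delta^{i-j}y_df+\binom{d-j}{d-i-1}\Delta^{i-j+1}a.
\end{equation}

Consider $i,j<k$ with $n:=i+j-k\geq1$. Then $[y_i,y_j]=0$, and \eqref{E:3} yields $\gamma_jy_if_{k-j}=\gamma_iy_jf_{k-i}$. Insert \eqref{E:yf} and apply $y_{d-2-n}$, noting that $n\leq k-2\leq d-3$. This field annihilates $\Delta^ny_df$ and sends $\Delta^{n+1}a$ to $y_{d-1}a$. We obtain
$$
\gamma_j\binom{d-i+n}{n+1}=\gamma_i\binom{d-j+n}{n+1}.
$$
Both binomial coefficients are positive. Taking $j=k-1$, we see that $\gamma_2,\dots,\gamma_{k-1}$ all have the same sign or all vanish. If $k\geq4$, then $\gamma_2=-\gamma_{k-2}$ forces them to vanish. Then $\gamma_1=-\gamma_{k-1}$ vanishes too, which is impossible. Hence $k=3$.

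Normalize $\gamma_1=1$. By \eqref{E:3} and \eqref{E:yf},
\begin{equation}\label{E:g}
\begin{gathered}
y_1g=-f_2,\qquad y_2g=f_1,\qquad e_1g=0,\qquad e_2g=a,\\
e_3g=\mu:=y_1f_1+y_2f_2=2y_df+(2d-3)\Delta a.
\end{gathered}
\end{equation}
In particular $y_2\mu=e_3f_1=0$. For $d=4$ we would have $y_2\mu=5y_3a\not\equiv0$. Thus $d\geq5$.

Conversely, let $k=3$ and $d\geq5$, and let $a,f_j$ be the components of any prolonged polynomial contact field. Then $y_1$ and $y_2$ annihilate $a$ and $\mu$. Together with the definition of $\mu$, these are the compatibility conditions of \eqref{E:g}. So this system has a polynomial solution $g$. Put $g_j=\Delta^{3-j}g$. Then $y_1g_2=-\Delta f_2+f_1=0$ and $e_1g_2=a$. Hence the resulting field satisfies \eqref{E:filt} for $W=X,Y,E$, and lies in $\g$.
\end{proof}

In the first case of Lemma~\ref{L:dich} the fibration $G\to\R^2$ is invariant, and Proposition~\ref{P:base}(b) applies. In the second case Proposition~\ref{P:base}(c) applies. Remark~\ref{R:prol} and Lemma~\ref{L:lift} complete the proof of Theorem~\ref{A} in rank three.

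\subsection{Dimension at most six}

We may now assume that the rank is at least four. If $\dim\m_2=1$, then the bracket on $\m_1$ is non-degenerate. The Jacobi identity gives $\m_3=0$, and Darboux's theorem applies.

There remains the case $\dim\m_1=4$, $\dim\m_2=2$. The forms $d\theta|_D$, for $\theta$ in the annihilator $D^\perp$, constitute a pencil without common kernel. The quadratic form $\theta\mapsto(d\theta|_D)^2$ is not zero, for otherwise the pencil would have a common factor and a common kernel. This leaves three models.

If the quadratic form is indefinite, the model is a product of two Heisenberg groups. Generators $\theta_1,\theta_2$ of the null lines satisfy $\theta_i\wedge(d\theta_i)^2=0$, as on the model. We may thus take $\theta_i=dz_i-y_idx_i$. These six functions form a chart because $\theta_1\wedge d\theta_1\wedge\theta_2\wedge d\theta_2\neq0$.

If it is definite, the model is the complex Heisenberg group. Let $\theta$ generate one of the two complex null lines. As on the model, $\theta\wedge d\theta$ is decomposable, its factors define an integrable complex structure, and $\theta$ spans a holomorphic line bundle. The Newlander--Nirenberg theorem and the holomorphic Darboux theorem give a flat chart.

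If it has rank one, the model is defined by $dz-y\,dx$ and $dv-p\,dx-q\,dy$. The null line is again spanned by a form $\theta=dz-y\,dx$. As on the model, the kernel of $d\theta|_D$ is an involutive plane field annihilating $x,y,z$. Let $v$ be a fourth first integral. Since $dx,dy$ are independent on $D$, the bundle $D^\perp$ is spanned by $\theta$ and a form $\eta=dv-p\,dx-q\,dy$. Non-degeneracy of $d\eta|_D$ shows that $x,y,z,v,p,q$ is a chart. This proves Theorem~\ref{A}.

\section{Formally flat distributions which are not flat}\label{S:neg}

In this section we place an inhomogeneous tangential Cauchy--Riemann equation on a space of first order jets. Non-solvability of the equation gives Theorem~\ref{B}, and a category argument gives Theorem~\ref{C}.

\subsection{The construction}

Let $Q$ be a non-abelian stratified group with two generators, and $z\colon Q\to\C$ its abelianization. Let $Z,\bar Z$ be the left invariant frame of $D_Q\otimes\C$ dual to $dz,d\bar z$. Given $a,b\in C^\infty(Q,\C)$, put $f(x,w)=a(x)+b(x)w$. On $Q\times\C^2$, with fiber coordinates $w,p$, let $D_f$ be the rank four distribution defined by the equations of $D_Q$ and
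$$
\eta_f:=dw-p\,dz-f\,d\bar z=0.
$$
Since $d\eta_0=dz\wedge dp$, the distribution $D_0$ is the standard one on a stratified group $G=Q\ltimes\C^2$.

For smooth complex functions $\beta,\gamma$ on $Q$, consider the \emph{gauge transformation}
$$
w'=e^\beta w+\gamma,\qquad p'=e^\beta(p+wZ\beta)+Z\gamma.
$$
It takes $D_f$ to $D_{f'}$, where
$$
b'=b+\bar Z\beta,\qquad a'=e^\beta a+\bar Z\gamma-b'\gamma.
$$
As $\bar Z$ vanishes nowhere, we can make $f'$ vanish to infinite order along any given fiber. Hence \emph{every $D_f$ is formally flat}. If $f$ is analytic, the Cauchy--Kovalevskaya theorem permits us to achieve $f'=0$ locally.

Let $\theta$ be a left invariant form on $Q$ with $d\theta=2i\,dz\wedge d\bar z$ which vanishes on $D_Q$. On $D_f$ we have $d\eta_f=dz\wedge\varpi$, where $\varpi=dp-(Zf+bp)\,d\bar z$. Consequently, on $D_f$,
\begin{equation}\label{E:null}
(\nu\,d\theta+\mu\,d\eta_f+\mu'd\bar\eta_f)^2=0\quad\Longleftrightarrow\quad\mu\mu'=0.
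\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
Take $Q=J^{c-2}(\R,\R)$, so that $D_f$ has corank $c$. The fields $Z,\bar Z,[Z,\bar Z]$ are everywhere independent. By H\"ormander's extension \cite{H60} of Lewy's theorem, there is a smooth $a$ such that $\bar Zu=a$ has no solution on any non-empty open set. Put $f=a$.

By \eqref{E:null}, the $p$-plane in $\m_1$ is the kernel of the only degenerate line of real forms in the image of $\m_2^*\to\Lambda^2\m_1^*$. It generates the ideal $\C^2$, which is therefore preserved by all graded automorphisms of $\m$.

Suppose $\Phi$ is a flat chart near $m$. It differs from a gauge transformation by a formal symmetry of $G$, and the latter induces a graded automorphism. Hence the image under $\Phi$ of the vertical tangent space at $m$ has associated graded $\C^2$. It is thus transverse to the left coset $\Phi(m)Q$. So the preimage of this coset is the graph of a local section $(u,p)$. The tangent spaces of the graph meet $D_f$ in planes, which project onto $D_Q$. This means $du=p\,dz+a\,d\bar z$ on $D_Q$, whence $\bar Zu=a$, a contradiction.

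For $r>4$ take $D_f\times T\R^{r-4}$. A flat chart for it would induce one for $D_f$ on the leaf space of the Cauchy characteristics.
\end{proof}

\subsection{Equivalences in dimension seven}

From now on $Q=\C\times\R$ is the Heisenberg group, with
$$
\bar Z=\partial_{\bar z}-iz\partial_t,\qquad\theta=dt-i\bar z\,dz+iz\,d\bar z.
$$
The involution $\kappa(z,t,w,p)=(\bar z,-t,\bar w,\bar p)$ takes $D_f$ to $D_{f^\kappa}$, where $f^\kappa=\overline{f\circ\kappa}$.

\begin{lemma}\label{L:equiv}
Let $\Phi$ be a local diffeomorphism taking $D_f$ to $D_{f'}$. After possibly replacing $\Phi$ by $\kappa\circ\Phi$ and $f'$ by $(f')^\kappa$, it is locally of the form $(\varphi(x),W(x,w),P)$. Here $\varphi_*\bar Z=\lambda\bar Z$ for a function $\lambda$, the function $W$ is holomorphic in $w$ with $W_w\neq0$, and
\begin{equation}\label{E:W}
\bar ZW+f(x,w)W_w=\lambda f'(\varphi(x),W).
\end{equation}
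\end{lemma}

\begin{proof}
The null cone in \eqref{E:null} consists of two planes which meet in the line spanned by $\theta$. So $\Phi$ preserves this line and covers a contact transformation $\varphi$ of $Q$. Using $\kappa$ if necessary, we have $\Phi^*\eta_{f'}=\mu\eta_f+\nu\theta$ with $\mu\neq0$.

On $D_f$, the form $\varphi^*dz$ then divides $dz\wedge(\mu\varpi+2i\nu\,d\bar z)$. Being a combination of $dz$ and $d\bar z$, it is a multiple of $dz$. Thus $\varphi_*\bar Z=\lambda\bar Z$. The equation for $\Phi^*\eta_{f'}$ shows that $dW\equiv\mu\,dw$ modulo forms on $Q$. Evaluating it on $\bar Z+f\partial_w$ gives \eqref{E:W}.
\end{proof}

Equation \eqref{E:W} says that $(\varphi,W)$ sends $\bar Z+f\partial_w$ to $\lambda(\bar Z+f'\partial_w)$ modulo $\partial_{\bar w}$. It is therefore compatible with gauge transformations of source and target, even if $\varphi$ and $W$ are only $C^1$.

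The following lemma is the device of \cite{N74,JT82}. We include its short proof.

\begin{lemma}\label{L:NJT}
Let $x_0\in Q$. There are $h_0,h_1\in C_c^\infty(Q)$, supported in any prescribed neighborhood of $x_0$, with the following property. If $\bar Zu=h_0g_0+h_1g_1$ near $x_0$, with $u$ of class $C^1$ and $g_0,g_1$ continuous, then $g_0(x_0)=g_1(x_0)=0$.
\end{lemma}

\begin{proof}
By left invariance we may take $x_0=0$. The function $\zeta=t+i|z|^2$ satisfies $\bar Z\zeta=0$. Let $K_j$ be the closed disk with center $2^{-j}i$ and radius $2^{-j-2}$. Choose smooth non-zero functions $\chi_j\geq0$ supported in $K_j$. Let $h_0$ and $h_1$ be the sums of $\varepsilon_j\chi_j\circ\zeta$ over the large even and the large odd $j$, respectively, where $\varepsilon_j>0$ decreases so fast that both are smooth.

Put $I(\zeta)=\oint_{|z|^2=\Im\zeta}u(z,\Re\zeta)\,dz$. For small disks or rectangles $K$ in the upper half plane, Stokes' theorem for $u\,dz\wedge d\zeta$ gives
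$$
\oint_{\partial K}I\,d\zeta=c_0\int_{\zeta^{-1}(K)}\bar Zu,
$$
with a constant $c_0\neq0$. Take a small upper half disk whose boundary circle misses the $K_j$. The complement of the $K_j$ in it is connected, and $I$ is holomorphic there. Since $I$ extends continuously by zero to the real axis, it vanishes on this complement. Taking $K=K_j$, we get $\int(\chi_j\circ\zeta)g_n=0$ for all large $j\equiv n\bmod2$. Divide by $\int\chi_j\circ\zeta$ and let $j\to\infty$.
\end{proof}

\subsection{Absence of symmetries}

\begin{proof}[Proof of Theorem~\ref{C}]
We identify $f$ with $(a,b)$ in the Fr\'echet space $C^\infty(Q,\C^2)$. Fix a closed ball $B\subseteq Q$ and a closed disk $K\subseteq\C$, both with rational center and radius, and an integer $L\geq1$. Call $W\colon B\times K\to\C$ admissible if it is holomorphic in $w$ and has $C^{1,1}$ norm at most $L$. Consider sets of the following two kinds.
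\begin{enumerate}[(I)]
\item For a closed rational ball $B'$ disjoint from $B$ and $\sigma\in\{\id,\kappa\}$, the set of all $f$ for which \eqref{E:W}, with $f'=f^\sigma$, has a solution with the following properties: $W$ is admissible, $|W_w|\geq1/L$, and $\varphi\colon B\to\sigma(B')$ has $C^{1,1}$ norm at most $L$ and satisfies $\varphi_*\bar Z=\lambda\bar Z$.
\item The set of all $f$ for which \eqref{E:W}, with $f'=f$, $\varphi=\id$ and $\lambda=1$, has an admissible solution with $|W-w|\geq1/L$.
\end{enumerate}
These countably many sets are closed by the Arzel\`a--Ascoli theorem.

If $D_f$ has a local symmetry other than the identity, then $f$ lies in one of them. Indeed, if the symmetry moves a point of $Q$, then Lemma~\ref{L:equiv} puts $f$ in a set of the first kind. If it covers the identity, then $\kappa$ is not needed in that lemma. Moreover, $W\equiv w$ would imply $P\equiv p$. Hence $f$ lies in a set of the second kind.

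Suppose one of these sets has non-empty interior. Then its interior contains a polynomial $f_0$. Gauge $f_0$ to zero near the center $x_0$ of $B$, and choose $h_0,h_1$ as in Lemma~\ref{L:NJT}, supported inside $B$ and the domain of this gauge. Let $f$ be given by $\varepsilon(h_0+h_1w)$ in this gauge, and by $f_0$ elsewhere. For small $\varepsilon>0$ it belongs to the set in question.

In case (I), $f^\sigma$ is polynomial on $\sigma(B')$, so we can also gauge the target to zero near $\varphi(x_0)$. Then \eqref{E:W} becomes
$$
\bar ZW=-\varepsilon h_0W_w-\varepsilon h_1wW_w.
$$
Lemma~\ref{L:NJT}, applied for fixed $w$, gives $W_w(x_0,w)=0$, a contradiction. In case (II) we use the same gauge on both sides and obtain
$$
\bar ZW=\varepsilon h_0(1-W_w)+\varepsilon h_1(W-wW_w).
$$
The lemma gives $W(x_0,w)=w$, again a contradiction.

By Baire's theorem, $D_f$ has no non-trivial local symmetry for all $f$ in a residual set. In particular, such a $D_f$ is nowhere flat. Analytic formally flat distributions are flat \cite{M93,HM}, so $D_f$ is not analytic in any chart. Finally, suppose a local frame generated a finite dimensional Lie algebra. This algebra would be transitive, as $D_f$ is bracket generating. It would thus consist of analytic vector fields in the coordinates of a local homogeneous space, which we have just excluded.
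\end{proof}

\end{document}
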